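\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tD}{\widetilde{\Delta}}

\title{CP and T violation in neutrino oscillations\\ from a finite number of baselines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The genuine and fake components of the CP asymmetry in uniform matter are separated without knowledge of the masses, the mixings, the matter potential or the number of neutrino states. The survival probability of a $\nu_\mu$ beam is shown to control the continuation of its appearance probability to negative distances. This gives the T-odd probability in closed form, with an error bound that is itself measured and that vanishes with at most $N^2-N+1$ baselines for $N$ states. We also derive a four-baseline inequality, with optimal coefficients, which every T-invariant hamiltonian satisfies and which standard neutrinos can violate for either sign of the CP phase.
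\end{abstract}

A difference between neutrino and antineutrino oscillations in matter does not by itself establish CP violation, because the medium is not CP-symmetric. At fixed energy $E$ and uniform density, the propagation is generated by a constant hermitian hamiltonian $H$. We let $H$ act on any finite number $N$ of states and leave it otherwise arbitrary, so that sterile neutrinos and non-standard matter potentials are included. A $\nu_\mu$ beam gives access to
\beq
p(x)=\left|\la\nu_e|e^{-iHx}|\nu_\mu\ra\right|^2,\qquad
q(x)=\left|\la\nu_\mu|e^{-iHx}|\nu_\mu\ra\right|^2
\label{eq:pq}
\eeq
at distances $x\geq0$, where $\nu_e$ and $\nu_\mu$ are unit vectors. The survival probability $q$ is even in $x$, whereas $p(-x)$ is the probability of $\nu_e\to\nu_\mu$ \cite{Ca78}. With bars for antineutrinos, the T-odd and CP-odd probabilities are
\beq
T=p(L)-p(-L),\qquad
D=p(L)-\overline p(L)=\tfrac12\left(T-\overline T\right)+D_{\rm fake}.
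\label{eq:TD}
\eeq
The first term of $D$ is odd in $L$, and $D_{\rm fake}$ is even. If the fundamental couplings conserve CP, then $H$, $\nu_e$ and $\nu_\mu$ are real in a common basis, and $T=\overline T=0$ at any density. The $L$-odd term is thus the genuine one.

The separation of the two components by their dependence on distance and energy was proposed by Bernab\'eu and Ba\~nuls \cite{BB00}. Bernab\'eu and Segarra \cite{BS18} established the decomposition for any number of states, and located an energy where the fake term of the standard three-flavour theory vanishes. Since there is no detector at $-L$, however, the decomposition does not say how to extract $T$ from the data.

Schwetz and Segarra \cite{SS22} test for its presence by fitting $L$-even probabilities with three eigenstates. With a prior on the frequencies, three far detectors suffice. Chatterjee et al.\ \cite{CPSS} need only the sign of $X_T=p(L_2)-p(L_1)$, again for three eigenstates whose frequencies obey given conditions. With neutrino data, both model-independent tests respond to one sign of $\sin\delta$. Cheng et al.\ \cite{CKKM} reconstruct the probabilities at two baselines as functions of $L/E$ and split them into vacuum and matter terms.

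Here we determine $T$ itself, with its sign and a rigorous error, assuming nothing about the frequencies or their number. The extrapolation of quantum probabilities in unknown dimension has been studied in Ref.~\cite{MWN}, under an assumed constraint on the energy distribution. In our case the disappearance data take the place of that constraint. The tools, linear prediction and the positivity of correlation matrices, are classical \cite{Prony}; see Ref.~\cite{KYG} for their recent use with response functions.

Let $H|i\ra=\lambda_i|i\ra$, with phases chosen so that $\la i|\nu_\mu\ra=\sqrt{w_i}\geq0$, and let $\omega_{ij}=\lambda_i-\lambda_j$. Fix a point $x$ and put $f_i=\la\nu_e|i\ra e^{-i\lambda_ix}$. Expanding Eq.~(\ref{eq:pq}) gives
\begin{align}
p(x+\ell)-p(x-\ell)&=2\sum_{i,j}\sqrt{w_iw_j}\;{\rm Im}(f_if_j^*)\,\sin\omega_{ij}\ell ,
\label{eq:dp}\\
q(\ell-\ell')-q(\ell+\ell')&=2\sum_{i,j}w_iw_j\,\sin\omega_{ij}\ell\,\sin\omega_{ij}\ell' .
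\label{eq:dq}
\end{align}
From $\sum_i|f_i|^2=1$ and $2({\rm Im}\,z)^2=|z|^2-{\rm Re}\,z^2$ we also have
\beq
\sum_{i,j}\left[{\rm Im}(f_if_j^*)\right]^2=\frac12\Big(1-\Big|\sum_if_i^2\Big|^2\Big)\leq\frac12 .
\label{eq:half}
\eeq
Take any lengths $\ell_0,\dots,\ell_n$ and define
\beq
y_k=p(x+\ell_k)-p(x-\ell_k),\qquad G_{km}=q(\ell_k-\ell_m)-q(\ell_k+\ell_m).
\eeq
For real $c_k$, let $F_{ij}=\sum_kc_k\sin\omega_{ij}\ell_k$. By Eqs.~(\ref{eq:dp}), (\ref{eq:half}) and the Cauchy--Schwarz inequality, $(\sum_kc_ky_k)^2\leq2\sum_{i,j}w_iw_jF_{ij}^2$. Eq.~(\ref{eq:dq}) expresses the right-hand side through survival probabilities, with the result
\beq
\Big(\sum_kc_ky_k\Big)^2\leq\sum_{k,m}c_k\,G_{km}\,c_m .
\label{eq:master}
\eeq
No parameter of the hamiltonian is left in this inequality.

We now arrange that $p(-L)$ is the only quantity in Eq.~(\ref{eq:master}) which cannot be measured with the beam. For a step $R\geq L$, choose $x=(n+\frac12)R-L$ and $\ell_k=(k+\frac12)R$. Then
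\begin{align}
y_k&=p\big((n+1+k)R-L\big)-p\big((n-k)R-L\big),\nonumber\\
G_{km}&=q\big(|k-m|R\big)-q\big((k+m+1)R\big),
\label{eq:grid}
\end{align}
and a negative distance occurs only in $y_n=p((2n+1)R-L)-p(L)+T$.

Let $G'$ and $y'$ be the parts of $G$ and $y$ with indices below $n$, and let $g_k=G_{kn}$ for $k<n$. Whenever $G'$ is invertible, the choice $c=(-G'^{-1}g,\,1)$ gives
\beq
\left|T-T^{(n)}\right|\leq\sigma_n ,
\label{eq:main}
\eeq
where
\beq
T^{(n)}=p(L)-p\big((2n+1)R-L\big)+g^{\sf T}G'^{-1}y',\qquad
\sigma_n^2=\frac{\det G}{\det G'} .
\label{eq:est}
\eeq
For $n=0$ the last term of $T^{(n)}$ is absent and $\det G'=1$. Both the estimate and its error are functions of the data. Every hamiltonian which reproduces those data, in any dimension, has its T-odd probability in the interval (\ref{eq:main}).

The error vanishes at a finite order. To see this, put $\theta_{ij}=\omega_{ij}R$. Eq.~(\ref{eq:dq}) becomes
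\beq
G_{km}=4\sum_{i<j}w_iw_j\sin^2\frac{\theta_{ij}}2\;W_k(\cos\theta_{ij})\,W_m(\cos\theta_{ij}),
\qquad
W_k(\cos\theta)=\frac{\sin(k+\frac12)\theta}{\sin\frac12\theta},
\label{eq:gram}
\eeq
where $W_k$ is a polynomial of degree exactly $k$. Let $d$ be the number of distinct values, other than $1$, which $\cos\theta_{ij}$ takes on the pairs with $w_iw_j>0$. Then $G$ is the Gram matrix of a basis of the polynomials of degree at most $n$, for a positive measure on $d$ points. Its rank is $\min(n+1,d)$. At $n=d$, therefore, $G'$ is invertible and $G$ is singular, so that
\beq
\sigma_d=0,\qquad T=T^{(d)},\qquad d\leq\tfrac12N(N-1).
\label{eq:exact}
\eeq

For $R=L$ this requires the baselines $L,2L,\dots,(2d+1)L$, at most $N^2-N+1$ of them. The remaining input $p(0)$ is zero for orthogonal flavour states, and otherwise comes from a near detector. The value of $N$ need not be known, since the vanishing of $\det G$ is seen in the data. Applying the same formula to antineutrinos, one obtains both components of $D$ in Eq.~(\ref{eq:TD}) exactly.

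For three flavours we write $p_k=p(kL)$, $q_k=q(kL)$ and take $n=3$, $R=L$. The matrix $G$ has a null vector, which is orthogonal to $y$ by Eq.~(\ref{eq:master}). Hence
\beq
\begin{vmatrix}
1-q_1&q_1-q_2&q_2-q_3&q_3-q_4\\
q_1-q_2&1-q_3&q_1-q_4&q_2-q_5\\
q_2-q_3&q_1-q_4&1-q_5&q_1-q_6\\
p_3-p_2&p_4-p_1&p_5-p_0&p_6-p_1+T
\end{vmatrix}=0
\label{eq:det}
\eeq
at every energy, distance and uniform density. This linear equation fixes $T$ unless its cofactor vanishes. In that case $d<3$, and a lower order of Eq.~(\ref{eq:est}) is already exact.

Fewer measurements are needed when $R$ is close to a revival of the $\nu_\mu$ flavour. The case $n=0$ reads
\beq
\left|T-p(L)+p(R-L)\right|\leq\sqrt{1-q(R)} .
\label{eq:three}
\eeq
The function $q$ is almost periodic and returns arbitrarily close to $1$. Three baselines thus detect any $T\neq0$, if there is no limit on $R$. At the first atmospheric revival, however, the error in Eq.~(\ref{eq:three}) exceeds the expected signal. The next order, with $R=2L$, is
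\beq
\left|T-p_1+p_5-\frac{q_2-q_4}{1-q_2}\,(p_3-p_1)\right|
\leq\left[1-q_6-\frac{(q_2-q_4)^2}{1-q_2}\right]^{1/2}.
\label{eq:six}
\eeq

In the standard theory, let $\Delta_{ij}=\Delta m^2_{ij}L/4E$ and $\tD_{ij}=\omega_{ij}L/2$, and let $J$ and $\widetilde J$ be the Jarlskog invariants in vacuum and in matter. It is known \cite{NHS} that
\beq
|T|=16\,\big|\widetilde J\sin\tD_{21}\sin\tD_{31}\sin\tD_{32}\big|,\qquad
\widetilde J\,\tD_{21}\tD_{31}\tD_{32}=J\,\Delta_{21}\Delta_{31}\Delta_{32}.
\label{eq:nhs}
\eeq
Suppose $J\neq0$, with distinct vacuum masses. Place $L$ at the first oscillation maximum, where the largest $|\tD_{ij}|$ equals $\pi/2$. Then $T\neq0$ by Eq.~(\ref{eq:nhs}). One of the $|\theta_{ij}|$ equals $2\pi$ and the other two add up to $2\pi$, so $d=1$ and the right-hand side of Eq.~(\ref{eq:six}) is zero. For any non-zero $J$, these six probabilities exclude all T-invariant hamiltonians of all dimensions.

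A useful bound survives with four baselines, if one works with amplitudes. Define
\beq
\psi=e^{-iHL}\nu_\mu,\qquad \psi_\pm=e^{\mp2iHL}\psi .
\eeq
The $\nu_e$ contents of $\psi_-$, $\psi$ and $\psi_+$ are $p_1-T$, $p_1$ and $p_3$. Adding a constant to $H$ changes no probability, and we use this freedom to set $\la\psi|\psi_\pm\ra=\sqrt{q_2}$. Then $\psi_\pm=\sqrt{q_2}\,\psi+\chi_\pm$, where $\chi_\pm$ is orthogonal to $\psi$ and $\|\chi_\pm\|^2=1-q_2$. The overlap $\la\psi_-|\psi_+\ra=q_2+\la\chi_-|\chi_+\ra$ has modulus $\sqrt{q_4}$, so that
\beq
\|\chi_++\chi_-\|^2\leq4r,\qquad r\equiv\frac{1+\sqrt{q_4}}2-q_2 .
\label{eq:r}
\eeq
Adding the $\nu_e$ contents of $\psi_+$ and $\psi_-$, we find
\beq
p_3+p_1-T-2q_2p_1=2\sqrt{q_2}\;{\rm Re}\big[\la\psi|\nu_e\ra\la\nu_e|\chi_++\chi_-\ra\big]
+|\la\nu_e|\chi_+\ra|^2+|\la\nu_e|\chi_-\ra|^2 .
\eeq
The part of $\nu_e$ orthogonal to $\psi$ has norm $\sqrt{1-p_1}$. The first term on the right is therefore at most $4\sqrt{p_1(1-p_1)r}$ in modulus. The sum of the other two lies between $0$ and $2(1-q_2)$. Subtracting $1-q_2$ from both sides leads to
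\beq
|T-X|\leq(1-q_2)+4\sqrt{p_1(1-p_1)\,r},\qquad
X=p_3-p_1-(1-q_2)(1-2p_1).
\label{eq:four}
\eeq
This holds for every $H$, $N$ and $L$. It involves appearance at $L$ and $3L$ and disappearance at $2L$ and $4L$. A value of $|X|$ above the right-hand side proves T violation and fixes the sign of $T$.

Neither coefficient on the right-hand side can be lowered, even among T-invariant theories. For two maximally mixed states one has $T=0$ and $p_k=1-q_k=\sin^2k\theta$. If $0<\theta\leq\pi/8$, then $r=0$ and $X=(1-q_2)\cos2\theta$. The limit $\theta\to0$ saturates the first term.

For the second term take four states with $\lambda_iL=0,\pi,\theta,\theta+\pi$, and the real orthogonal vectors
\beq
\nu_\mu=\tfrac1{\sqrt2}\big(\sqrt{1-\epsilon},\sqrt{1-\epsilon},\sqrt\epsilon,\sqrt\epsilon\big),\qquad
\nu_e=\tfrac1{\sqrt2}\big(\sin\alpha,-\sin\alpha,\cos\alpha,-\cos\alpha\big).
\eeq
The appearance amplitude at odd $k$ is $\sqrt{1-\epsilon}\sin\alpha+\sqrt\epsilon\cos\alpha\,e^{-ik\theta}$. The survival amplitude at even $k$ is $1-\epsilon+\epsilon e^{-ik\theta}$. To leading order in $\epsilon$, $p_1=\sin^2\alpha$ and
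\beq
1-q_2=4\epsilon\sin^2\theta,\qquad r=4\epsilon\sin^4\theta,\qquad
X=-4\sqrt\epsilon\,\sin2\alpha\,\sin^2\theta\cos\theta .
\eeq
As $\epsilon\to0$ the first term of the bound becomes negligible, and the ratio of $|X|$ to the second tends to $|\cos\theta|$. This can be taken arbitrarily close to $1$.

The error in Eq.~(\ref{eq:four}) is of second order in the departure from a perfect revival. Suppose that the phases $\phi_i=2L\lambda_i$, taken modulo $2\pi$, lie in an interval of length $\Omega<\pi/2$. Projecting $\sum_iw_ie^{-i\phi_i}$ on the direction of the midpoint gives $\sqrt{q_2}\geq\cos(\Omega/2)$.

Moreover, $\sum_iw_ie^{-2i\phi_i}=\sqrt{q_4}\,e^{-2i\gamma}$ for some $\gamma$ in the same interval. Put $v_i=\phi_i-\gamma$, and let brackets denote averages with the weights $w_i$. Then $\la\cos^2v\ra=(1+\sqrt{q_4})/2$ and $\la\cos v\ra^2\leq q_2$, whence
\[
r\leq\la\cos^2v\ra-\la\cos v\ra^2\leq\la(1-\cos v)^2\ra
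\leq\tan^2\tfrac\Omega2\,\la\sin^2v\ra=\tan^2\tfrac\Omega2\,(1-q_2-r).
\]
We have thus shown that
\beq
1-q_2\leq\sin^2\tfrac\Omega2,\qquad r\leq(1-q_2)\sin^2\tfrac\Omega2 ,
\label{eq:omega}
\eeq
and the error in Eq.~(\ref{eq:four}) is at most $3\sin^2(\Omega/2)$. If a prior on $\Omega$ is accepted, Eq.~(\ref{eq:omega}) replaces the detectors at $2L$ and $4L$. What remains is a two-baseline test of the $X_T$ type, valid for any $N$.

For standard neutrinos at the first maximum, $\Omega=4|\tD_{21}|$. Let $a=2\sqrt2\,G_FN_eE$ be the matter parameter. Each squared mass in matter is displaced by an amount between $0$ and $a$, so $|\tD_{21}|\leq\Delta_{21}+|a|L/4E$. Consequently
\beq
|T-X|\leq12\left(\Delta_{21}+\frac{|a|L}{4E}\right)^2 .
\eeq
Now let $\Delta m^2_{21}$ and $a$ tend to zero, keeping their ratio and the mixings fixed. Eq.~(\ref{eq:nhs}) gives $|T|\simeq16|J|\Delta_{21}$, which is of first order. The relative error of the four-baseline determination therefore tends to zero for every $J\neq0$.

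The bounds are also effective at realistic parameters, as one can check in a case soluble by hand. Take $s_{12}^2=0.3$, $s_{13}^2=0.022$, $\theta_{23}=\pi/4$ and $\cos\delta=0$, together with $\Delta m^2_{21}/\Delta m^2_{31}=0.03$, $a/\Delta m^2_{31}=0.05$ and $\Delta_{31}=1.6$. This corresponds to $L\simeq295$ km, $E\simeq0.58$ GeV and a density of $2.8$ g/cm$^3$. The eigenvalues $z_i$ of $(2EH-m_1^2)/\Delta m^2_{31}$ are the roots of
\beq
K(z)=z(z-0.03)(z-1)\mp0.05\,h(z),\qquad h(z)=z^2-0.999198\,z+0.020538 ,
\eeq
with the upper sign for neutrinos. The $\nu_e$ contents of the eigenstates are $u_i=h(z_i)/K'(z_i)$. One finds
\begin{align*}
\nu:&\quad z=(0.016436,\ 0.062407,\ 1.001157),& u&=(0.09688,\ 0.87878,\ 0.02434),\\
\overline\nu:&\quad z=(-0.042909,\ 0.023957,\ 0.998952),& u&=(0.93668,\ 0.04335,\ 0.01998).
\end{align*}
For these parameters $H$ is invariant under $\mu$--$\tau$ exchange combined with complex conjugation. Hence $w_i=(1-u_i)/2$ and, with $\tD_{ij}=1.6\,(z_i-z_j)$,
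\begin{align}
q_k&=1-4\sum_{i>j}w_iw_j\sin^2k\tD_{ij},\nonumber\\
p_k&=2\sum_{i>j}u_iu_j\sin^2k\tD_{ij}\mp4\sin\delta\,\sqrt{u_1u_2u_3}\,\prod_{i>j}\sin k\tD_{ij}.
\label{eq:example}
\end{align}

For neutrinos this gives $1-q_2=4.66\times10^{-3}$ and $r=0.71\times10^{-4}$. For antineutrinos the values are $5.44\times10^{-3}$ and $1.79\times10^{-4}$. The resulting intervals are collected in Table~\ref{tab:T}. Four baselines exclude $T=0$ for both signs of $\delta$, with either beam alone. For $\delta=-\pi/2$ the CP-odd probability is $D=0.0339$, and six baselines determine its genuine component to be $0.0254\pm0.0022$.

\begin{table}[hbt]
\centering
\caption{The T-odd probability for Eq.~(\ref{eq:example}) and its determination from the $\nu_\mu$ or $\overline\nu_\mu$ beam, in units of $10^{-2}$. The errors are the bounds of Eqs.~(\ref{eq:four}) and (\ref{eq:six}), with no experimental uncertainty included.}
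\label{tab:T}
\medskip
\begin{tabular}{ccrrrrrr}
\hline
Beam&$\delta$&$p_1$&$p_3$&$p_5$&True $T$&Four baselines&Six baselines\\
\hline
$\nu$&$-\pi/2$&6.16&9.29&12.62&$2.67$&$2.72\pm1.28$&$2.67\pm0.08$\\
$\nu$&$+\pi/2$&3.49&1.48&0.30&$-2.67$&$-2.43\pm1.09$&$-2.66\pm0.08$\\
$\overline\nu$&$-\pi/2$&2.76&0.98&0.08&$-2.42$&$-2.30\pm1.42$&$-2.41\pm0.35$\\
$\overline\nu$&$+\pi/2$&5.18&7.86&10.37&$2.42$&$2.19\pm1.73$&$2.45\pm0.35$\\
\hline
\end{tabular}
\end{table}

The inequalities do not require a monochromatic beam. Suppose that all probabilities are averaged over one common energy distribution, which may be unknown. The left-hand side of Eq.~(\ref{eq:master}) is convex in the probabilities and the right-hand side is linear. Eqs.~(\ref{eq:master}), (\ref{eq:main}) and (\ref{eq:six}) therefore hold for the averages, although $\sigma_n$ need no longer vanish at a finite order. Eq.~(\ref{eq:four}) carries over in the weaker form
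\beq
|T-p_3+p_1|\leq2(1-q_2)+4\sqrt{p_1(1-p_1)\,r}\,,
\eeq
because the square root is the geometric mean of two non-negative concave functions.

Small departures from the ideal geometry can also be bounded. A state moves in projective space with angular speed equal to the standard deviation of its generator \cite{AA90}. A displacement $\delta x$ of a detector thus changes the angles $\arcsin\sqrt p$ and $\arcsin\sqrt q$ by at most $|\delta x|\,\Delta H$, where $\Delta H$ is the standard deviation of $H$ in the state $\nu_\mu$. In the interaction picture, a variation $\delta V(x)$ of the $\nu_e$ potential multiplies a projector, whose standard deviation is at most $1/2$. It changes the same angles by at most $\frac12\int|\delta V|\,dx$. Our inequalities apply once the data are widened by these amounts.

Some relation among the baselines is unavoidable when nothing is assumed about the frequencies. Consider the real hamiltonian $H=\kappa_1\,\sigma_x\otimes1+\kappa_2\,1\otimes\sigma_x$, with $\nu_\mu=|00\ra$ and $\nu_e=|10\ra$. It gives
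\beq
p(x)=\sin^2\kappa_1x\,\cos^2\kappa_2x,\qquad q(x)=\cos^2\kappa_1x\,\cos^2\kappa_2x .
\eeq
If $L_1,\dots,L_m$ are linearly independent over the rationals, Kronecker's theorem makes the points $(\kappa L_1,\dots,\kappa L_m)$ dense in the torus. Any data with $p+q\leq1$ at those baselines are then approximated arbitrarily well by a T-invariant theory with four states.

Whether neutrinos are Dirac or Majorana particles is immaterial here, since the Majorana phases cancel in flavour probabilities \cite{Maj}. We did assume that the $\nu_\mu$ selected by the detector is the state emitted by the source. Interactions which make the two differ are allowed in Ref.~\cite{SS22} and are not covered by Eq.~(\ref{eq:pq}).

In summary, the genuine component of the CP asymmetry in uniform matter is an explicit function of finitely many probabilities measured with $\nu_\mu$ and $\overline\nu_\mu$ beams, and the disappearance data certify when that function is exact. No $\nu_e$ beam, oscillation parameter or count of neutrino states is needed. For maximal CP violation and the parameters of Table~\ref{tab:T}, four baselines already rule out every T-invariant hamiltonian. The cost of this generality is precision: that example requires a narrow-band beam and survival probabilities known to a few parts in $10^4$, which is beyond the experiments now planned.

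\end{document}
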